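\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\eps{\varepsilon}
\def\supp{\mathrm{supp}}
\def\var{\mathrm{var}}
\def\rst{\mathrm{rst}}
\def\Homeo{\mathrm{Homeo}}
\def\mV{{\mathcal V}}
\def\ol{\overline}

\begin{document}

\title{Recognizing manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a first-order form of Rubin's reconstruction theorem. Let $X_0$ be a Euclidean space or a closed connected smooth manifold, of dimension $d\geq2$. There is a sentence $\varphi$ in the language of groups such that, if a group satisfying $\varphi$ has a Rubin action on a second countable space $X$, then $X$ is homeomorphic to $X_0$. The sentence holds in every group of homeomorphisms of $X_0$ that contains the compactly supported volume-preserving, Hamiltonian, contact or piecewise linear transformations. For $d=2$ it holds in every group with a Rubin action on $X_0$.
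\end{abstract}

\section{Introduction}

Let $G$ be a group of homeomorphisms of a non-empty locally compact Hausdorff space $X$ without isolated points. For $U\subseteq X$, let $\rst(U)$ be the subgroup fixing every point outside $U$. The pair $(G,X)$ is a {\em Rubin action} if, whenever $U$ is open and $x\in U$, the closure of the $\rst(U)$-orbit of $x$ is a neighbourhood of $x$. The name comes from a theorem that Rubin \cite{R1} published in 1989 (see also \cite{R2,BEM}).

\begin{thm}
If $(G,X)$ and $(H,Y)$ are Rubin actions and $G$ is isomorphic to $H$, then $X$ is homeomorphic to $Y$.
\end{thm}

One would like to know whether the first-order theory of $G$ already determines $X$. Gurevich and Holland \cite{GH} recognized the real line among doubly homogeneous chains from the theory of its automorphism group, and Glass and Wilson \cite{GW} reduced the hypothesis on the competing chain to transitivity. Kim, Koberda and de la Nuez Gonz\'alez recognized each compact connected manifold among compact manifolds from its full homeomorphism group \cite{KKN1}. They also treated full groups of measure-preserving homeomorphisms, of diffeomorphisms and of volume-preserving diffeomorphisms \cite{KKN1,KKN2}.

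The strongest result known to us for general subgroups is due to Koberda and de la Nuez Gonz\'alez \cite{KN}. They call a group of homeomorphisms of a manifold {\em locally approximating} if, for each open set $U$ with compact closure in a chart, $\rst(U)$ is dense in the group of all homeomorphisms supported in $U$.

\begin{thm}\label{KN}
Let $M$ be a closed connected manifold with a combinatorial triangulation. There is a sentence that holds in a locally approximating group of homeomorphisms of a compact connected manifold $N$ if and only if $N$ is homeomorphic to $M$.
\end{thm}

In this theorem the competing space is known in advance to be a compact manifold. Moreover, no group preserving a volume form is locally approximating. We shall assume only that the competing space is second countable and carries a Rubin action.

Throughout, $M$ is a closed connected topological manifold of dimension $d\geq2$, assumed triangulable if $d=4$, and $\rho$ is a metric on $M$. We write $X_0$ for either $M$ (the {\em closed case}) or $M\setminus\{\infty\}$, where $\infty$ is a point of $M$ (the {\em punctured case}). So $X_0$ may be $\RR^d$ or any closed connected smooth $d$-manifold. The {\em regular support} $\var(g)$ of a homeomorphism $g$ is the interior of the closure of the set of points that it moves. We say that $(G,X_0)$ has {\em breadth at most $k$} if, for each compact $K\subseteq X_0$ and each $\eps>0$, there are $k$ elements of $G$ whose regular supports cover $K$ and have all their components of diameter less than $\eps$.

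\begin{theorem}\label{A}
For each $X_0$ and $k$ there is a sentence $\varphi$ in the language of groups with the following properties.
\begin{enumerate}
\item[\rm(a)] If $(H,X)$ is a Rubin action, $X$ is second countable and $H$ satisfies $\varphi$, then $X$ is homeomorphic to $X_0$.
\item[\rm(b)] If $(G,X_0)$ is a Rubin action of breadth at most $k$, then $G$ satisfies $\varphi$.
\end{enumerate}
\end{theorem}

The condition on breadth concerns only $G$, and the value $k=d+1$ serves for all of the following groups.

\begin{cor}\label{examples}
Let $(G,X_0)$ be a Rubin action, and suppose that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $G$ contains the compactly supported volume-preserving, Hamiltonian, contact or piecewise linear transformations for some structure of the relevant kind on $X_0$;
\item[\rm(ii)] $G$ is closed in $\Homeo(X_0)$ in the compact-open topology;
\item[\rm(iii)] $X_0=M$ and $G$ is locally approximating.
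\end{enumerate}
If a group elementarily equivalent to $G$ has a Rubin action on a second countable space $X$, then $X$ is homeomorphic to $X_0$.
\end{cor}

For surfaces no condition on breadth is required.

\begin{theorem}\label{B}
Let $X_0$ be the plane or a closed connected surface. There is a sentence $\varphi$ such that, for every Rubin action $(G,X)$ with $X$ second countable, $G$ satisfies $\varphi$ if and only if $X$ is homeomorphic to $X_0$.
\end{theorem}

The first step of the proof needs no such condition in any dimension.

\begin{theorem}\label{C}
One list of formulae without parameters interprets $(\NN,+,\times)$ in every group that has a Rubin action on a connected manifold of dimension at least $2$ without boundary.
\end{theorem}

For locally approximating groups on compact manifolds this is proved in \cite{KN}, where it is also shown to fail in dimension $1$.

In Theorem \ref{A}(a) it would not be enough to ask that $\rst(U)\neq1$ for all non-empty open $U$, since $\Homeo(\RR^d)$ acts in this way on the sphere. Nor can the theorem hold for all non-compact manifolds, as there are only countably many sentences; see \cite{HKNR} for the set-theoretic questions that arise there. We do not know whether every Rubin action on $X_0$ has finite breadth, or whether Theorem \ref{B} holds for $d\geq3$. Triangulability in dimension $4$ is used only in Lemma \ref{present}.

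From \cite{KKN1,KN} we take the ideas of counting components of supports and of deducing finiteness from compactness. In \cite{KN}, compact containment is expressed by squeezing a set into arbitrarily small sets, which cannot be done if there is an invariant volume. Our main new observation is that finiteness can be defined first, by squeezing only finite sets of points. The resulting formula implies finiteness in {\em every} Rubin action. It lets us speak of finite approximations to a homeomorphism with $M$. We compare these by a back-and-forth argument in the manner of Scott, and the approximation theorem of Chapman and Ferry shows that four rounds suffice.

\section{Preliminaries and a reduction}

Groups act on the right; other maps are written on the left. Let $(G,X)$ be a Rubin action, and write $\supp(g)$ for the set of points moved by $g$. Since $X$ has no isolated points, $\rst(U)\neq1$ for each non-empty open set $U$. Hence $U$ contains a non-empty regular support whose closure is compact and lies in $U$. The regular open sets form a complete Boolean algebra, in which the meet of two sets is their intersection, a join is the interior of the closure of the union, and the complement of $U$ is $U^\perp=X\setminus\ol U$.

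A {\em cell} of an open set $U$ is the closure in $U$ of the $\rst(U)$-orbit of a point of $U$.

\begin{lemma}\label{cells}
The cells of $U$ are open and partition $U$. Thus a compact subset of $U$ meets only finitely many cells. If $U$ is regular open, then so are its cells.
\end{lemma}

\begin{proof}
Let $C(x)$ be the cell defined by $x$, and let $y\in C(x)$. Then $C(y)$ is a neighbourhood of $y$ contained in $C(x)$, and so $C(x)$ is open. This neighbourhood meets the orbit of $x$; hence $C(x)=C(y)$. If $U$ is regular open and $C$ is a cell, then the interior of $\ol C$ lies in $U\cap\ol C=C$.
\end{proof}

In particular, $\rst(U)$ can move any point of a cell into any non-empty open subset of that cell.

\begin{lemma}\label{mfd}
Suppose that $X$ is a connected manifold of dimension at least $2$ without boundary.
\begin{enumerate}
\item[\rm(a)] The cells of a regular open set are its components.
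\item[\rm(b)] Let $U$ be open and connected, let $x_1,\dots,x_n\in U$ be distinct, and let $O_1,\dots,O_n$ be non-empty open subsets of $U$. Then some $g\in\rst(U)$ satisfies $x_ig\in O_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be regular open; we may assume that $U\neq X$. By Lemma \ref{cells}, each component lies in a cell. So it suffices to show that each $g\in\rst(U)$ preserves each component $C$. Let $r\colon X\to X$ agree with $g$ on $C$ and with the identity elsewhere. Since $g$ fixes the boundary of $C$, the map $r$ is continuous and proper. It is the identity on the non-empty open set $U^\perp$, and $r^{-1}(U^\perp)=U^\perp$. Therefore $r$ has degree $1$ modulo $2$ and is surjective. If $Cg\neq C$, however, its image would miss $C$.

(b) Move the points one at a time. If $F$ is the set of current positions of the other points, then $U\setminus F$ is connected and so has only one cell. Thus $\rst(U\setminus F)$ contains an element making the required move.
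\end{proof}

We need the following result of Rubin (see \cite{R2}, or \cite[Section 2]{BEM}).

\begin{lemma}\label{disj}
There is a formula in the language of groups which, in every Rubin action, holds for $f,g$ if and only if $\supp(f)\cap\supp(g)=\emptyset$.
\end{lemma}

For regular open sets $U,V$ we have $U\subseteq V$ if and only if $\rst(U)\subseteq\rst(V)$. We represent $U$ by $\rst(U)$, so that translation is represented by conjugation. For $S\subseteq G$, let $S^\perp$ consist of the elements whose supports are disjoint from those of all elements of $S$. If $U=\bigvee_{g\in S}\var(g)$, then
$$S^\perp=\rst(U^\perp)\quad\hbox{and}\quad S^{\perp\perp}=\rst(U).$$
So regular supports, Boolean operations and joins of definable families are all definable. Cells are definable too. The support of an element $f\neq1$ of $\rst(U)$ lies in one cell of $U$ exactly when any two non-trivial elements of $\rst(\var(f))$ have $\rst(U)$-conjugates whose supports meet. That cell is then the join of the $\rst(U)$-translates of $\var(f)$. None of these definitions depends on the action.

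Fix an integer $k\geq6$. A {\em region} is a set constructed in at most $k$ steps, each of which produces a regular support, applies one of $\perp,\cap,\vee$ to earlier sets, or selects a cell of an earlier set. Translates of regions are regions, and first-order formulae may quantify over regions. We call $(G,X_0)$ {\em fine} if, for each compact $K\subseteq X_0$ and $\eps>0$, there are $k$ regions which cover $K$ and have all their components of diameter less than $\eps$.

\begin{prop}\label{main}
There is a sentence $\varphi$, depending only on $X_0$ and $k$, that holds in $G$ for every fine Rubin action $(G,X_0)$, and has property {\rm(a)} of Theorem \ref{A}.
\end{prop}

An action of breadth at most $k$ is fine, and $k$ may always be increased. So Theorem \ref{A} follows at once. We deduce the other two recognition results.

\begin{proof}[Proof of Corollary \ref{examples}]
We show that the breadth is at most $d+1$. By Ostrand's characterization of dimension \cite{O}, each compact $K\subseteq X_0$ is covered by $d+1$ finite families, each consisting of pairwise disjoint compact sets $L$ with diameters as small as we please. In each family, surround the sets $L$ by small open sets $U$ whose closures are compact, disjoint and contained in charts. It suffices to find for each $L$ an element $g\in\rst(U)$ with $L\subseteq\var(g)$, and then to multiply the elements belonging to each family.

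In case (i), use a chart in which the structure is standard, and let $\psi$ be a function with compact support in $U$ and equal to $1$ near $L$. Take the divergence-free field $(\partial_2(x_2\psi),-\partial_1(x_2\psi),0,\dots,0)$, the Hamiltonian field of $x_2\psi$, or the contact field with Hamiltonian $\psi$. This field has no zero on $L$, and so its flow for a short time moves every point of $L$. In the piecewise linear case take $x\mapsto x+(t\psi(x),0,\dots,0)$ with $\psi$ piecewise linear and $t>0$ small. In case (iii), any sufficiently good approximation to this last map will do.

In case (ii), list a base $O_1,O_2,\dots$ of non-empty open subsets of $U$. If $O_n$ misses the supports of $g_1,\dots,g_{n-1}$, choose $g_n\neq1$ supported in a subset of $O_n$ of diameter less than $1/n$. Otherwise let $g_n=1$. The product of the $g_n$ converges to an element of $\rst(U)$ whose support is dense in $U$.
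\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We show that every Rubin action on $X_0$ is fine, with $k=6$. The handle decomposition associated with a triangulation of small mesh covers a given compact set by three finite families, each consisting of small disjoint closed discs. Let $(K_j)$ be one of the families. Enlarge its members to small disjoint closed discs $N_j$, and choose an open annulus $A_j$ encircling $K_j$, with closure in $\mathrm{int}(N_j)\setminus K_j$. Write $A_j$ as the union of two open sectors $A_j',A_j''$ whose intersection has two components. Choose points $p_j,q_j$, one in each component.

By Lemma \ref{mfd}(b), a non-trivial element of $\rst(A_j')$ has a conjugate $f_j'\in\rst(A_j')$ such that $p_j,q_j$ lie in one component of $\supp(f_j')$. Choose $f_j''\in\rst(A_j'')$ similarly. The set
$$W=\var\Bigl(\prod f_j'\Bigr)\vee\var\Bigl(\prod f_j''\Bigr)$$
contains an essential loop of each $A_j$. Let $E$ be the component of $W^\perp$ containing the connected set $X_0\setminus\bigcup N_j$. Then $E$ misses the open disc enclosed by each $A_j$, and so $\bigcup K_j\subseteq E^\perp\subseteq\bigcup N_j$. By Lemma \ref{mfd}(a), $E^\perp$ is a region, and its components are small.
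\end{proof}

Sections 3--5 contain the ingredients for Proposition \ref{main}, and we assemble them in Section 6.

\section{A finiteness lemma}

Let $(G,X)$ be any Rubin action. A {\em family} is specified by two regions $U,P$; its members are the cells of $U$ that meet $P$. Every finite set of cells of $U$ is a family: let $P$ be the regular support of a product of non-trivial elements, one supported in each of the cells.

We call a family {\em certified} if there are non-empty regions $U_1,U_2$ and a region $Q$ with the following properties.
\begin{enumerate}
\item[(F1)] No cell of $U_1\cap U_2$ meets $Q\cap C$ for two different members $C$.
\item[(F2)] For all non-empty regions $T_1\subseteq U_1$ and $T_2\subseteq U_2$, there are $h_1\in\rst(U_1)$ and $h_2\in\rst(U_2)$ such that $T_1h_1\cap T_2h_2\cap Q$ meets every member.
\end{enumerate}
This is a first-order condition.

\begin{lemma}\label{finite}
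Every certified family is finite. If $X$ is a connected manifold of dimension at least $2$ without boundary, then every finite family is certified.
\end{lemma}

\begin{proof}
In (F2), take $T_i$ with compact closure in $U_i$. Then $\ol{T_1}h_1\cap\ol{T_2}h_2$ is a compact subset of $U_1\cap U_2$, and so it meets only finitely many cells of $U_1\cap U_2$. For each member $C$, one of these cells meets $Q\cap C$. By (F1), the family is finite.

Now let $X$ be a manifold as stated, and let $C_1,\dots,C_n$ be the members of a family. We first find connected regions $U_1,U_2$ whose intersection has at least $n$ components. Let $U_1$ be a component of a regular support different from $\emptyset$ and $X$, and let $U_0$ be a component of $U_1^\perp$. These are regions by Lemma \ref{mfd}(a). The boundary of $U_0$ separates $X$ and is therefore infinite, and it lies in $\ol{U_1}$. Choose disjoint connected open neighbourhoods $N_1,\dots,N_n$ of $n$ of its points. Choose $g_j\in\rst(N_j)$ moving a point of $U_0\cap N_j$ into $U_1$, and set $U_2=U_0g_1\cdots g_n$. Then $U_1\cap U_2$ lies in $\bigcup N_j$ and meets each $N_j$. So it has distinct components $E_1,\dots,E_n$.

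By Lemma \ref{mfd}(b), after translating $U_1,U_2$ by one element of $G$ we may assume that $E_j$ meets $C_j$ for each $j$. Choose $1\neq f_j\in\rst(E_j\cap C_j)$ and let $Q=\var(f_1\cdots f_n)$. Then $Q\cap C_j=\var(f_j)\subseteq E_j$, and (F1) holds. Choose $x_j\in\var(f_j)$. Since $U_i$ is connected, for any given $T_i$ Lemma \ref{mfd}(b) provides $h_i\in\rst(U_i)$ with $x_1,\dots,x_n\in T_ih_i$. This gives (F2).
\end{proof}

A relation between two families is {\em coded} if it has the form
$$\{(A,B)\mid (A\cap Q)g\cap B\neq\emptyset\}$$
for a region $Q$ and some $g\in G$. Consider the following sentences.
\begin{enumerate}
\item[(A1)] Adding one pair to a coded relation between certified families gives a coded relation.
\item[(A2)] Every certified family has a coded injection into a certified family, with image omitting exactly one member.
\end{enumerate}

\begin{lemma}\label{rel}
If $X$ is a connected manifold of dimension at least $2$ without boundary, then {\rm(A1)} and {\rm(A2)} hold.
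\end{lemma}

\begin{proof}
The previous proof shows that there are families of all finite sizes. So it suffices to code an arbitrary relation $\{(A_i,B_i)\mid 1\leq i\leq n\}$ between finite families. Choose distinct points $x_i\in A_i$, and $g\in G$ with $x_ig\in B_i$ for all $i$. Choose non-trivial elements $f_i\in\rst(A_i\cap B_ig^{-1})$ with disjoint supports. Then $Q=\var(f_1\cdots f_n)$ and $g$ code the relation.
\end{proof}

Suppose now that $(G,X)$ is any Rubin action satisfying (A1) and (A2). The empty family is certified and the empty relation is coded. By Lemma \ref{finite} and induction, the sizes of certified families are exactly the natural numbers, and {\em all} relations between certified families are coded. Thus the certified families, modulo the existence of a coded bijection, form a copy of $\NN$. Addition is expressed by two injections with complementary images, and multiplication by two maps inducing a bijection with a Cartesian product. Together with Lemma \ref{rel}, this proves Theorem \ref{C}.

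A {\em list} is a finite sequence $C_1,\dots,C_n$ of sets drawn from the union of $k$ certified families. It can be specified by those families, a further certified family of indices with a coded total order, and $k$ coded partial functions on the indices. The position of an index is found by counting its predecessors. Hence formulae may quantify over lists, and may refer to the $i$th term of a list, where $i$ is a variable in the interpreted arithmetic.

\section{Sketches: the general case}

In this section $(G,X)$ is any Rubin action satisfying (A1) and (A2). We write $\widehat X$ for $X$ if $X$ is compact, and for its one-point compactification otherwise.

For regular open sets $A,U$, write $A\Subset U$ if $\emptyset\neq A\subseteq U$ and the following holds: for every non-empty region $T\subseteq A$ there is a list $C_1,\dots,C_n$ with $A\subseteq\bigvee C_i$, such that each $C_i$ is mapped into $T$ by some element of $\rst(U)$. This is a finitary form of Rubin's criterion for an ultrafilter to converge in $U$ (see \cite[Section 3]{BEM}). Taking $T$ with compact closure in $A$, we see that
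\begin{equation}\label{sound}
\hbox{if $A\Subset U$, then $\ol A$ is a compact subset of $U$.}
\end{equation}

The next definition depends on the space $X_0$ to be recognized. Consider a list $C_1,\dots,C_n$ with $C_i\Subset X$ for all $i$, and call $C_0=(\bigvee C_i)^\perp$ its {\em remainder}. In the closed case, the list is a {\em mosaic} if $C_0=\emptyset$, and its {\em pieces} are $C_1,\dots,C_n$. In the punctured case, it is a mosaic if $C_0\neq\emptyset$, and its pieces are $C_0,\dots,C_n$. From now on, closures of pieces are taken in $\widehat X$. For each mosaic these closures cover $\widehat X$.

For pieces $A,B$ of any mosaics, write $A\parallel B$ if $A\Subset B^\perp$ or $B\Subset A^\perp$. By (\ref{sound}),
\begin{equation}\label{apart}
\hbox{if $A\parallel B$, then $\ol A\cap\ol B=\emptyset$.}
\end{equation}
Mosaics and the relation $\parallel$ are definable and invariant under $G$. We need two more sentences.
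\begin{enumerate}
\item[(A3)] For any non-empty regions $T,T'$ there is a mosaic with pieces $A\subseteq T$ and $B\subseteq T'$, neither of them the remainder, such that $A\parallel B$ and, in the punctured case, $A\parallel C_0$.
\item[(A4)] For any two mosaics there is a mosaic whose remainder lies in both of their remainders.
\end{enumerate}

\begin{lemma}\label{sep}
Suppose that {\rm(A3)} and {\rm(A4)} hold and that $X$ is second countable.
\begin{enumerate}
\item[\rm(a)] $X$ is compact in the closed case and non-compact in the punctured case.
\item[\rm(b)] There are mosaics $\mV_1,\mV_2,\dots$ such that, for any distinct $x,y\in\widehat X$, some $\mV_n$ has pieces $A\parallel B$ with $x\in\ol A$ and $y\in\ol B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y\in X$ be distinct, with disjoint open neighbourhoods $N,N'$. Apply (A3) to regions inside the cell of $N$ containing $x$ and the cell of $N'$ containing $y$. Some element of $\rst(N)\rst(N')$ maps $x$ into $A$ and $y$ into $B$. After translating the mosaic, we therefore have $x\in A$ and $y\in B$.

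(a) In the closed case the existence of a mosaic makes $X$ compact, by (\ref{sound}). In the punctured case, we have just seen that the pieces other than remainders cover $X$. If finitely many sufficed, then (A4) would give a mosaic with empty remainder, contrary to the definition.

(b) The open sets $A\times B$ found above cover the complement of the diagonal in $X\times X$, and countably many of them suffice. Take the corresponding mosaics. In the punctured case they also deal with the point at infinity, since it lies in $\ol{C_0}$ and $A\parallel C_0$.
\end{proof}

Fix a dense sequence of points of $M$. A {\em sketch} $s$ consists of a mosaic, a {\em label} from this sequence for each piece, and a positive rational {\em tolerance} $\eta$, such that
\begin{enumerate}
\item[(S1)] the labels of pieces $C,C'$ are less than $\eta$ apart unless $C\parallel C'$;
\item[(S2)] every point of $M$ is at distance at most $\eta$ from some label.
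\end{enumerate}
An {\em $s$-label of $x\in\widehat X$} is the label of a piece whose closure contains $x$. We regard $s$ as an approximation to a map from $\widehat X$ to $M$.

If $s'$ is a sketch with tolerance $\eta'$, write $s'\prec s$ if the labels of a piece $C$ of $s$ and a piece $C'$ of $s'$ are less than $\eta-2\eta'$ apart unless $C\parallel C'$. By (\ref{apart}) and the triangle inequality, for a chain $s_0\succ s_1\succ\cdots$ with tolerances $\eta_i$ we have
\begin{equation}\label{nest}
\rho(m,m')<\eta_i-2\eta_j
\end{equation}
whenever $i<j$, $m$ is an $s_i$-label of a point, and $m'$ is an $s_j$-label of the same point.

We say that $s$ {\em separates} a mosaic $\mV$ if the following holds for all pieces $A\parallel B$ of $\mV$ and all pieces $C,C'$ of $s$: either $C\parallel A$, or $C'\parallel B$, or the labels of $C,C'$ are more than $3\eta$ apart. By (\ref{apart}), the $s$-labels of points of $\ol A$ are then more than $3\eta$ from those of points of $\ol B$.

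Every sketch is {\em $0$-good}. A sketch $s$ is {\em $(n+1)$-good} if, for every rational $\eps>0$ and every mosaic $\mV$, there is an $n$-good sketch $s'\prec s$ that separates $\mV$ and has tolerance less than $\eps$. Our last condition is the following.
\begin{enumerate}
\item[(A5)] There is a $4$-good sketch, and every $4$-good sketch is $5$-good.
\end{enumerate}

\begin{prop}\label{general}
If $X$ is second countable and {\rm(A1)--(A5)} hold, then $X$ is homeomorphic to $X_0$.
\end{prop}

\begin{proof}
Take the mosaics $\mV_n$ of Lemma \ref{sep}. By (A5) there are $4$-good sketches $s_0\succ s_1\succ\cdots$ with tolerances $\eta_n\to0$, such that $s_n$ separates $\mV_n$ for $n\geq1$. By (\ref{nest}), the $s_n$-labels of a point $x\in\widehat X$ converge to a point $h(x)\in M$, which is at distance at most $\eta_n$ from every $s_n$-label of $x$.

All points sufficiently near $x$ share an $s_n$-label with $x$, because $s_n$ has only finitely many pieces. Their images are within $2\eta_n$ of $h(x)$, and so $h$ is continuous. By (S2) its image is dense, and hence is all of $M$. If $x\neq y$, then for some $n$ their $s_n$-labels are more than $3\eta_n$ apart, and so $h(x)\neq h(y)$. Therefore $h\colon\widehat X\to M$ is a homeomorphism. The result follows from Lemma \ref{sep}(a) and the homogeneity of $M$.
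\end{proof}

\section{Sketches: the manifold case}

In this section $(G,X_0)$ is a fine Rubin action, so that $\widehat{X_0}=M$. By Lemma \ref{rel}, (A1) and (A2) hold. The {\em mesh} of a mosaic is the largest diameter of a piece.

\begin{lemma}\label{complete}
\begin{enumerate}
\item[\rm(a)] If $A,U$ are regular open and $A$ is non-empty and connected with compact closure in $U$, then $A\Subset U$.
\item[\rm(b)] Pieces $A,B$ of mosaics satisfy $A\parallel B$ if and only if $\ol A\cap\ol B=\emptyset$.
\item[\rm(c)] There are mosaics of arbitrarily small mesh, and {\rm(A3)} and {\rm(A4)} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
By fineness and Lemmas \ref{mfd}(a) and \ref{finite}, every compact $K\subseteq X_0$ is covered by a list of connected sets, each meeting $K$, with diameters as small as we please.

(a) The set $\ol A$ lies in one cell of $U$. So if $T\subseteq A$ is a non-empty region, then the $\rst(U)$-translates of $T$ cover $\ol A$. By compactness, each sufficiently small set meeting $\ol A$ lies in one of them. Apply the first paragraph with $K=\ol A$.

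(b) Suppose that the closures are disjoint. In the punctured case $\infty$ lies in the closure of every remainder, and so in either case we may assume that $A$ is not a remainder. Then $A$ is connected with compact closure in $B^\perp$, and (a) applies. The converse is (\ref{apart}).

(c) Apply the first paragraph with $K=M$ in the closed case, and with $K$ the complement of a small open neighbourhood of $\infty$ in the punctured case. If the terms of the list are small enough, they have compact closures in $X_0$, and by (a) we have a mosaic of small mesh. By (b), any mosaic of sufficiently small mesh meets the requirements in (A3) and (A4).
\end{proof}

A homeomorphism $h\colon M\to M$ {\em fits} a sketch $s$ with tolerance $\eta$ if $\rho(h(x),m)<\eta$ for every $x\in M$ and every $s$-label $m$ of $x$.

\begin{lemma}\label{fits}
Every homeomorphism of $M$ fits some sketch. A sketch fitted by a homeomorphism is $n$-good for all $n$.
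\end{lemma}

\begin{proof}
Let $h$ be a homeomorphism and let $\eta'>0$ be rational. Using a mosaic of small mesh, we can arrange that each label of each point $x$ is less than $\eta'/2$ from $h(x)$. By Lemma \ref{complete}(b), this gives a sketch $s'$ with tolerance $\eta'$, and $h$ fits $s'$.

Suppose that $h$ fits $s$, with tolerance $\eta$, and let $\eps,\mV$ be given. By compactness there is $\sigma>0$ such that each $s$-label of each $x$ is less than $\eta-\sigma$ from $h(x)$. Choose $\eta'<\min\{\eps,\sigma/3\}$ so that $h(\ol A)$ and $h(\ol B)$ are more than $4\eta'$ apart for all pieces $A\parallel B$ of $\mV$. By Lemma \ref{complete}(b), $s'\prec s$ and $s'$ separates $\mV$. The second assertion follows by induction on $n$.
\end{proof}

For the converse we need a deep theorem. A map $g\colon N\to M$ is a {\em $\delta$-equivalence} if there are a map $f\colon M\to N$, a homotopy from $g\circ f$ to the identity whose tracks have diameter less than $\delta$, and a homotopy from $f\circ g$ to the identity whose tracks have images under $g$ of diameter less than $\delta$.

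\begin{thm}\label{CF}
For each $\eps>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed $d$-manifold to $M$ is within $\eps$ of a homeomorphism.
\end{thm}

This is the approximation theorem of Chapman and Ferry \cite{CF} for $d\geq5$. For $d=4$ see Ferry and Weinberger \cite{FW}. For $d=2,3$ it is due to Jakobsche \cite{J1,J2}, with Perelman's proof of the Poincar\'e conjecture needed when $d=3$.

We also use two elementary facts. Both are proved by embedding $M$ as a neighbourhood retract in a Euclidean space and taking convex combinations. For each $\theta>0$ there is $\eta>0$ with the following properties.
\begin{enumerate}
\item[(N1)] If $\phi\colon M\to M$ is any function such that each point has a neighbourhood whose image has diameter at most $\eta$, then some continuous map is within $\theta$ of $\phi$.
\item[(N2)] Continuous maps $M\to M$ within $\eta$ of each other are joined by a homotopy with tracks of diameter less than $\theta$.
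\end{enumerate}

\begin{prop}\label{four}
Every $4$-good sketch is fitted by a homeomorphism. Consequently {\rm(A5)} holds.
\end{prop}

\begin{proof}
Let $s_0$ be $4$-good. We shall choose $s_0\succ s_1\succ s_2\succ s_3\succ s_4$, where $s_i$ is $(4-i)$-good and has tolerance $\eta_i$. For each $s_i$ there is $\lambda_i>0$ such that pieces with disjoint closures are at least $\lambda_i$ apart. By (S1), points less than $\lambda_i$ apart have $s_i$-labels less than $\eta_i$ apart.

Choose any $3$-good $s_1\prec s_0$. Let $\delta$ be given by Theorem \ref{CF} for $\eps=\lambda_1/2$. Choose $\delta_1<\min\{\delta/3,\lambda_1/2\}$ so that maps within $2\delta_1$ of each other are joined by a homotopy with tracks of diameter less than $\delta$. Choose $s_2$ separating a mosaic of mesh less than $\delta_1/2$. By Lemma \ref{complete}(b),
\begin{equation}\label{inj}
\hbox{if $x,x'$ have $s_2$-labels at most $3\eta_2$ apart, then $\rho(x,x')<\delta_1$.}
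\end{equation}

Choose $\theta<\eta_2$ so that maps within $3\theta$ of each other are joined by a homotopy with tracks of diameter less than $\eta_2$. Choose $s_3$ with $\eta_3<\theta$ so small that (N1) gives a continuous map $f\colon M\to M$ with $f(x)$ less than $\theta$ from every $s_3$-label of $x$, for all $x$.

Let $0<\delta_2<\min\{\delta_1,\lambda_3\}$. Choose $s_4$ separating a mosaic of very small mesh $\mu$. By (S2), for each $y\in M$ there is a point $\phi(y)$ having an $s_4$-label at distance at most $\eta_4$ from $y$. If $\rho(y,y')\leq\eta_4$, then $\phi(y),\phi(y')$ have $s_4$-labels at most $3\eta_4$ apart, and so $\rho(\phi(y),\phi(y'))\leq2\mu$. Thus, if $\mu$ was chosen small enough, (N1) gives a continuous map $g\colon M\to M$ with
$$\rho(g(y),\phi(y))<\delta_2\quad\hbox{for all }y\in M.$$
By (\ref{nest}), for $i\leq3$,
\begin{equation}\label{back}
\hbox{every $s_i$-label of $\phi(y)$ is less than $\eta_i$ from $y$.}
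\end{equation}

We claim that $g$ is a $\delta$-equivalence. Since $\delta_2<\lambda_3$, the $s_3$-labels of $g(y)$ and $\phi(y)$ are less than $\eta_3$ apart. Hence
$$\rho(f(g(y)),y)<\theta+2\eta_3<3\theta,$$
and $f\circ g$ is homotopic to the identity with tracks of diameter less than $\eta_2$. If $y,y'$ lie on one track, then (\ref{back}) and (\ref{inj}) give $\rho(\phi(y),\phi(y'))<\delta_1$, and so $\rho(g(y),g(y'))<3\delta_1$. The images of the tracks therefore have diameter less than $\delta$.

Next let $x\in M$ and $y=f(x)$. By (\ref{nest}), the $s_2$-labels of $x$ are less than $\eta_2+\theta<2\eta_2$ from $y$. By (\ref{back}) and (\ref{inj}) we have $\rho(x,\phi(y))<\delta_1$, and so $\rho(x,g(f(x)))<2\delta_1$. The choice of $\delta_1$ now establishes the claim.

By Theorem \ref{CF} there is a homeomorphism $h$ whose inverse is within $\lambda_1/2$ of $g$. Let $x\in M$ and $y=h(x)$. Then $\rho(x,\phi(y))<\lambda_1/2+\delta_2<\lambda_1$. By (\ref{back}), the $s_1$-labels of $x$ are less than $2\eta_1$ from $y$. By (\ref{nest}), its $s_0$-labels are less than $\eta_0$ from $y$. Thus $h$ fits $s_0$, and (A5) follows from Lemma \ref{fits}.
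\end{proof}

\section{Proof of Proposition \ref{main}}

To make (A5) a sentence of group theory, we must be able to speak of the distances between labels.

\begin{lemma}\label{present}
The metric $\rho$ and a dense sequence $(m_i)$ in $M$ can be chosen so that the relation $\rho(m_i,m_j)<r$, for $i,j\in\NN$ and rational $r$, is definable in $(\NN,+,\times)$.
\end{lemma}

\begin{proof}
If $M$ is triangulable, realize it as a subcomplex of a standard simplex and use its rational points.

Otherwise $d\geq5$, and $M$ has a Lipschitz structure by Sullivan's theorem \cite{S}, with a compatible metric \cite{LV}. So there are rationals $L,c>0$ and finitely many embeddings $e_i\colon[-2,2]^d\to M$ with three properties: each $e_i$ is $L$-bi-Lipschitz; the sets $e_i([-1,1]^d)$ cover $M$; and the open $c$-neighbourhood of $e_i([-1,1]^d)$ lies in the image of $e_i$. Pull the metric back to a pseudometric $\rho_0$ on the disjoint union of the cubes.

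Let $\mathcal P$ be the set of pseudometrics on this union whose metric quotients have the same three properties. The bi-Lipschitz bounds make $\mathcal P$ equicontinuous, and its defining conditions are effectively closed in the uniform metric. Each quotient is a closed $d$-manifold in which every ball of radius $r<c$ is contractible in the concentric ball of radius $L^2r$. Petersen \cite{P} proved that, for a given bound on dimension, contractibility function and $\delta>0$, compact metric spaces that are sufficiently close in the Gromov--Hausdorff distance are $\delta$-equivalent. By Theorem \ref{CF}, all members of $\mathcal P$ near $\rho_0$ therefore have quotients homeomorphic to $M$.

Intersect $\mathcal P$ with a sufficiently small closed ball that contains $\rho_0$ and has computable centre and rational radius. We obtain a non-empty effectively compact set. By Kreisel's basis theorem, such a set has a member computable from the halting problem. Use this member and the rational points of the cubes.
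\end{proof}

Choose $\rho$ and the sequence of possible labels as in Lemma \ref{present}. Since $M$ is compact, changing the metric does not affect fineness. The labels and tolerance of a sketch can be encoded by one natural number, and (S2) need only be tested on the points $m_i$. So, by Section 3, there are formulae expressing the notions of sketch, $\prec$, separation, $4$-goodness and $5$-goodness in every Rubin action satisfying (A1) and (A2).

Let $\varphi$ be the conjunction of (A1)--(A5). It depends only on $X_0$ and $k$. By Lemmas \ref{rel} and \ref{complete} and Proposition \ref{four}, it holds for every fine Rubin action on $X_0$. By Proposition \ref{general}, if a group satisfying $\varphi$ has a Rubin action on a second countable space $X$, then $X$ is homeomorphic to $X_0$. This proves Proposition \ref{main}, and with it Theorems \ref{A} and \ref{B}. \qed

\begin{thebibliography}{99}

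\bibitem{BEM} J. Belk, L. Elliott and F. Matucci, A short proof of Rubin's theorem, arXiv:2203.05930.

\bibitem{CF} T. A. Chapman and S. Ferry, Approximating homotopy equivalences by homeomorphisms, {\em Amer. J. Math.} 101 (1979), 583--607.

\bibitem{FW} S. Ferry and S. Weinberger, Curvature, tangency, and controlled topology, {\em Invent. Math.} 105 (1991), 401--414.

\bibitem{GW} A. M. W. Glass and J. S. Wilson, Recognizing the real line, arXiv preprint (2017).

\bibitem{GH} Y. Gurevich and W. C. Holland, Recognizing the real line, {\em Trans. Amer. Math. Soc.} 265 (1981), 527--534.

\bibitem{HKNR} J. E. Hanson, T. Koberda, J. de la Nuez Gonz\'alez and C. Rosendal, Set theory, logic, and homeomorphism groups of manifolds, arXiv:2512.05206.

\bibitem{J1} W. Jakobsche, Approximating homotopy equivalences of surfaces by homeomorphisms, {\em Fund. Math.} 118 (1983), 1--9.

\bibitem{J2} W. Jakobsche, Approximating homotopy equivalences of 3-manifolds by homeomorphisms, {\em Fund. Math.} 130 (1988), 157--168.

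\bibitem{KKN1} S.-h. Kim, T. Koberda and J. de la Nuez Gonz\'alez, First order rigidity of homeomorphism groups of manifolds, arXiv:2302.01481.

\bibitem{KKN2} S.-h. Kim, T. Koberda and J. de la Nuez Gonz\'alez, Elementary equivalence and diffeomorphism groups of smooth manifolds, arXiv:2507.07427.

\bibitem{KN} T. Koberda and J. de la Nuez Gonz\'alez, Locally approximating groups of homeomorphisms of manifolds, arXiv:2410.16108 (version of October 2026).

\bibitem{LV} J. Luukkainen and J. V\"ais\"al\"a, Elements of Lipschitz topology, {\em Ann. Acad. Sci. Fenn. Ser. A I Math.} 3 (1977), 85--122.

\bibitem{O} P. A. Ostrand, Dimension of metric spaces and Hilbert's problem 13, {\em Bull. Amer. Math. Soc.} 71 (1965), 619--622.

\bibitem{P} P. Petersen, A finiteness theorem for metric spaces, {\em J. Differential Geom.} 31 (1990), 387--395.

\bibitem{R1} M. Rubin, On the reconstruction of topological spaces from their groups of homeomorphisms, {\em Trans. Amer. Math. Soc.} 312 (1989), 487--538.

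\bibitem{R2} M. Rubin, Locally moving groups and reconstruction problems, in {\em Ordered Groups and Infinite Permutation Groups}, Math. Appl. 354 (1996), 121--157.

\bibitem{S} D. Sullivan, Hyperbolic geometry and homeomorphisms, in {\em Geometric Topology}, Academic Press (1979), 543--555.

\end{thebibliography}

\end{document}
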